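\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ks}{{\mathcal S}}
\newcommand{\kt}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[Lemma]{Definition}
\newtheorem{example}[Lemma]{Example}
\newtheorem{remark}[Lemma]{Remark}

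\begin{document}
\title{The Optimal Bound for Comparing\\ Plane Curve and Sandwiched Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of Gustavsen and de Jong, a plane curve singularity $C$ and the sandwiched singularity $X(C,l)$ have the same equisingular deformations for $l\gg0$. We determine the exact range of $l$. For every $l$, the kernel of the map on tangent spaces is dual to a quotient of the module of logarithmic one-forms of $C$. From the resolution graph we compute integers $\kappa_i$ such that the two deformation functors are isomorphic for all curves of a given topological type if and only if $l_i>\kappa_i$ for every branch. The same inequalities are necessary and sufficient for $C\mapsto X(C,l)$ to be a bijection on marked isomorphism classes. For irreducible curves we obtain closed formulas.
\end{abstract}

\section{Introduction}

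Zariski's theory of equisingular families of plane curves \cite{Z} was given an infinitesimal form by Wahl \cite{W1}, who attached to a plane curve singularity $C$ a smooth functor of Artin rings $\ES_C$. In \cite{W2} he began the corresponding theory for normal surface singularities. The two theories meet in the sandwiched singularities, for which we refer to Spivakovsky \cite{Sp}, de Jong and van Straten \cite{JS} and M\"ohring \cite{Mo}. For each branch $C_i$ one chooses an integer $l_i$ larger than the sum $M_i$ of its multiplicities in the minimal good resolution of $C$, and obtains a rational surface singularity $X(C,l)$.

Gustavsen \cite{G1}, \cite{G2} constructed a smooth map
\[
\Phi:\ES_C\lra\ES_{X(C,l)},
\]
studied its kernel, and showed that the kernel vanishes for large $l$. De Jong \cite{J} proved for $l\gg0$ that $\Phi$ is bijective on tangent spaces, and concluded that the functors are equivalent. He also proved that $X(C,l)$ determines $(C,l)$ for $l\gg0$, extending a result of Gustavsen on irreducible curves. In this article we replace the hypothesis $l\gg0$ by necessary and sufficient conditions.

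The second section treats a single curve. Let $L_i$ be the last exceptional curve over $C_i$ in the construction of $X(C,l)$. We compute the kernel of the tangent map of $\Phi$ for all $l$. It vanishes exactly when every logarithmic one-form of $C$ has a pole of order at most $l_i$ along each $L_i$. The map $\Phi$ itself is an isomorphism exactly when this remains true for all infinitesimal equisingular deformations of $C$ (Theorem \ref{single}). The second condition is strictly stronger than the first (Example \ref{six}). So the passage from tangent spaces to functors, which in \cite{J} yields an isomorphism of hulls, needs an argument of its own.

The main result is Theorem \ref{main}. We define integers $\kappa_i$ by a maximum over sets of vertices of the resolution graph, and prove that \emph{$\Phi$ is an isomorphism for all curves with this graph if and only if $l_i>\kappa_i$ for all $i$}. Thus the bound is optimal for each topological type and each branch. The number $\kappa_i$ is always smaller than the conductor number of the branch.

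In the fourth section we show that the same inequalities hold if and only if $C\mapsto X(C,l)$ is a bijection on isomorphism classes, where isomorphisms are required to respect the labelling of the graphs (Theorem \ref{bij}). With an additional explicit bound, needed only to recognize the graph of $C$ in that of $X(C,l)$, the labelling can be dropped (Theorem \ref{unmarked}). The last section contains computations. If $C$ is irreducible, with semigroup $\langle\bar\beta_0,\dots,\bar\beta_g\rangle$ and set of values of differentials $\Lambda$, then for all $l>M$ the dimensions of the tangent spaces satisfy
\[
\es(X(C,l))=\es(C)-\#\{n\ge l: n\notin\Lambda\},
\]
and $\kappa=(\gcd(\bar\beta_0,\dots,\bar\beta_{g-1})-1)\bar\beta_g-\bar\beta_0$.

The method of the third section comes from foliation theory. Genzmer and Hernandes \cite{GH}, see also \cite{Ge}, found the least multiplicity of a vector field tangent to a curve of given topological type. They divide the exceptional curves into invariant and dicritical ones, and realize the extremal case by gluing local models in the manner of Lins Neto \cite{LN}. We adapt this idea to the order along $L_i$ and to forms over Artin rings. Our computation for irreducible curves uses a theorem of Pol \cite{Po} and is close to computations in \cite{BMT} and \cite{AH}.

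\section{Equisingular Deformations and Logarithmic Forms}

Throughout, $C=\bigcup_{i\in T}C_i\subset(\C^2,0)$ is a reduced singular curve with equation $f=0$. Let $Y\to\C^2$ be its minimal good embedded resolution, with exceptional curve $F=\bigcup_{v\in V}F_v$. The strict transforms $\bar C_i$ are smooth and disjoint, and $\bar C_i$ meets $F$ in a point $P_i$ of a component $F_{v(i)}$. Put $D=F+\sum\bar C_i$. Let $M_i$ be the sum of the multiplicities of $C_i$ at the points blown up. It is also the vanishing order of $dx\wedge dy$ along $F_{v(i)}$.

As in \cite{J}, a \emph{decoration} is a system of integers $l_i=M_i+a_i$ with $a_i\ge1$. For each $i$ we blow up, $a_i$ times, the point where the strict transform of $C_i$ meets the exceptional curve. This gives $Z=Z(C,l)\to Y$, with new curves $E_{i,1},\dots,E_{i,a_i}$. We write $E_{i,0}$ for the strict transform of $F_{v(i)}$, and put
\[
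L_i=E_{i,a_i},\qquad G_i=E_{i,a_i-1},\qquad L=\textstyle\sum L_i .
\]
Let $E$ be the union of the exceptional curves other than the $L_i$, let $\tilde C=\sum\tilde C_i$ be the strict transform of $C$, and let $\tilde D=E+L+\tilde C$. The germ $\tilde X$ of $Z$ along $E$ is the minimal resolution of $X=X(C,l)$. The form $dx\wedge dy$ vanishes to order $l_i$ along $L_i$. If $(t,z)$ are coordinates at $P_i$ with $F=\{t=0\}$ and $\bar C_i=\{z=0\}$, then at $L_i\cap\tilde C_i$ we have coordinates $(t,z')$ with
\begin{equation}\label{chart}
z=t^{a_i}z',\qquad L_i=\{t=0\},\qquad \frac{dz}{z}=a_i\frac{dt}{t}+\frac{dz'}{z'}.
\end{equation}

Let $A$ be a local Artin $\C$--algebra with residue field $\C$. An element $\xi\in\ES_C(A)$ is a deformation $f_A\in A\{x,y\}$ with equimultiple sections through the singular points of $C$ and of its successive reduced total transforms. Blowing up sections gives locally trivial deformations $(Y_A,D_A)$ of $(Y,D)$ and $(Z_A,\tilde D_A)$ of $(Z,\tilde D)$. Since $(-1)$--curves can be blown down in families, this identifies $\ES_C$ with the functor of locally trivial deformations of either pair; see \cite{W1}, \cite{Ka}. As $X$ is rational, $\ES_X$ is the functor of locally trivial deformations of $(\tilde X,E)$; see \cite{W2}. The map $\Phi$ restricts a deformation to $\tilde X$ and forgets $L$. We write $\es(C)$ and $\es(X)$ for the dimensions of the tangent spaces. We use the following known results.

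\begin{Theorem}[Wahl \cite{W1}, Gustavsen \cite{G1}, \cite{G2}]\label{known}
The functor $\ES_C$ is a smooth subfunctor of the deformation functor of $C$. The map $\Phi$ is smooth.
\end{Theorem}

All forms and vector fields over $A$ are relative ones, and $N$ denotes a finite $A$--module.

\begin{defn}
Let $\Omega(\xi,N)$ be the module of sections of $\Omega^1_{Z_A}(\log\tilde D_A)\otimes_AN$ outside the exceptional curve. Such a section $\eta$ has a \emph{pole of order at most $n$ along $L_i$} if $t^n\eta$ is a section of $\Omega^1_{Z_A}\otimes_AN$ at a general point of $L_i$, where $t$ is an equation of $L_{i,A}$. Let $\Omega_l(\xi,N)$ be the submodule of those $\eta$ which, for every $i$, have a pole of order at most $l_i$ along $L_i$.
\end{defn}

Thus $dt/t$ has a pole of order one. By Hartogs' theorem $f_A\eta$ extends over the origin of $\C^2$, so $\eta$ is meromorphic. For $A=N=\C$ we get Saito's module $\Omega^1(\log C)$ and a submodule $\Omega^1(\log C)_l$. The module $\Omega^1(\log C)$ is free of rank two, and consists of the forms $\iota_\theta(dx\wedge dy)/f$ with $\theta$ a vector field tangent to $C$; see \cite{Sa}.

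\begin{Theorem}\label{single}
Let $(C,l)$ be any decorated curve.
\begin{enumerate}
\item The kernel of the tangent map of $\Phi$ is dual to $\Omega^1(\log C)/\Omega^1(\log C)_l$. Hence
\[
\es(X(C,l))=\es(C)-\dim_\C\Omega^1(\log C)/\Omega^1(\log C)_l .
\]
\item The map $\Phi$ is an isomorphism of functors if and only if $\Omega_l(\xi,N)=\Omega(\xi,N)$ for all $A$, $\xi$ and $N$.
\end{enumerate}
\end{Theorem}

For the proof, put $\kt_\xi=\Theta_{Z_A}(-\log\tilde D_A)$ and $\ks_\xi=\Theta_{\tilde X_A}(-\log E_A)$, omitting $\xi$ when $A=\C$. Restriction gives a map
\[
\vfi_{\xi,N}:H^1(Z,\kt_\xi\otimes N)\lra H^1(\tilde X,\ks_\xi\otimes N).
\]
For $A=N=\C$ it is the tangent map $\vfi$ of $\Phi$. Let $N^*=\Hom_\C(N,\C)$.

\begin{Proposition}\label{dual}
The map $\vfi_{\xi,N}$ is surjective, and its kernel is dual to $\Omega(\xi,N^*)/\Omega_l(\xi,N^*)$.
\end{Proposition}

\begin{proof}
When using local cohomology we regard $Z_A$ as a scheme over $\Spec A\{x,y\}$. Let $K$ be its relative canonical sheaf, $\ke$ a locally free sheaf, and $W$ an effective exceptional cycle. Serre duality on $W_A$ gives
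\[
H^1(W_A,\ke\otimes N)^*=H^0\bigl(W_A,\ke^\vee\otimes K(W_A)\otimes N^*\bigr).
\]
(The pairing is perfect by the case $N=\C$ and induction on the length of $N$.) Pass to the limit over the cycles supported on a union $R$ of exceptional curves. By the theorem on formal functions, $H^1$ of $\ke\otimes N$ on the germ along $R$ is dual to $H^1_R(\ke^\vee\otimes K\otimes N^*)$. This is compatible with enlarging $R$. So if
\[
\kg'=\Omega^1_{Z_A}(\log(E_A+\tilde C_A))\otimes K\otimes N^*\ \subset\
\kg=\Omega^1_{Z_A}(\log\tilde D_A)\otimes K\otimes N^*,
\]
the dual of $\vfi_{\xi,N}$ is the natural map
\begin{equation}\label{loc}
H^1_E(\kg')\lra H^1_{E\cup L}(\kg).
\end{equation}

We claim that $H^1(Z,\kg)=0$. By induction on the length we may take $A=N=\C$, and by duality we must show $H^1_{E\cup L}(\kt)=0$. Put $Z^\circ=Z\setminus(E\cup L)$ and consider the exact sequence
\[
H^0(Z,\kt)\to H^0(Z^\circ,\kt)\to H^1_{E\cup L}(\kt)\to H^1(Z,\kt)\to H^1(Z^\circ,\kt).
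\]
A section over $Z^\circ$ is a vector field on $(\C^2,0)$ tangent to $C$. Its flow fixes the origin and all later centres of blowing up, so the first map is onto. An element of the kernel of the last map is a first order equisingular deformation for which the pair $(\C^2,C)$ is deformed trivially outside the origin. By Hartogs' theorem $C$ is deformed trivially, so the element is zero by Theorem \ref{known}. This proves the claim.

The residue along $L$ identifies $\kg/\kg'$ with $K|_{L_A}\otimes N^*$. This is an iterated extension of sheaves $\ko_{L_i}(-1)$, and has no cohomology. Hence $H^0(Z,\kg')=H^0(Z,\kg)$ and $H^1(Z,\kg')=0$. So (\ref{loc}) is the inclusion
\[
H^0(Z\setminus E,\kg')/H^0(Z,\kg')\ \subset\ H^0(Z^\circ,\kg')/H^0(Z,\kg').
\]
The sections over $Z^\circ$ are the $\eta\otimes(dx\wedge dy)$ with $\eta\in\Omega(\xi,N^*)$. Since $\kg'$ has depth two, such a section extends to $Z\setminus E$ if and only if it is regular at a general point of each $L_i$. As $dx\wedge dy$ has divisor $l_iL_{i,A}$ there, this means $\eta\in\Omega_l(\xi,N^*)$.
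\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
The first part is a special case of the proposition. For the second we must show that $\Phi$ is an isomorphism if and only if all $\vfi_{\xi,N}$ are injective.

Suppose they are. Being smooth, $\Phi$ is surjective. We prove injectivity by induction on the length of $A$. Let $\fm$ be the maximal ideal and $J\subset\fm$ an ideal of length one. If $\Phi(\xi)=\Phi(\xi')$, then $\xi$ and $\xi'$ agree over $A/J$. So $\xi'=\xi+h$, for the usual transitive action of $H^1(Z,\kt\otimes J)$ on the liftings.

The stabilizer of $\xi$ consists of the obstructions to lifting to $\xi$ the automorphisms of its restriction to $A/J$. These automorphisms are the $\exp\theta$ with $\theta\in H^0(Z,\kt_\xi\otimes\fm/J)$. For local liftings $\theta_\alpha$ of $\theta$ we have $\exp(\theta_\alpha)\exp(-\theta_\beta)=1+\theta_\alpha-\theta_\beta$, so the obstruction is the coboundary of $\theta$. The stabilizer is therefore
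\begin{equation}\label{stab}
\ker\bigl(H^1(Z,\kt\otimes J)\lra H^1(Z,\kt_\xi\otimes\fm)\bigr).
\end{equation}
The same description holds on $\tilde X$. Now $\vfi(h)$ stabilizes $\Phi(\xi)$, so it vanishes in $H^1(\tilde X,\ks_\xi\otimes\fm)$. Since $\vfi_{\xi,\fm}$ is injective, $h$ lies in (\ref{stab}), and $\xi'=\xi$.

Conversely, consider the ring $A\oplus N$ with $N^2=0$. The liftings of $\xi$ to this ring are the orbits of a linear action of the automorphism group of $\xi$ on $H^1(Z,\kt_\xi\otimes N)$. A nonzero element of $\ker\vfi_{\xi,N}$ thus gives a lifting which differs from the constant one and has the same image under $\Phi$.
\end{proof}

\begin{example}
Take four lines and $l_i=2$. The basis $df/f$, $(x\,dy-y\,dx)/f$ of $\Omega^1(\log C)$ has poles of orders $1$ and $3$ along each $L_i$. So $\ker\vfi$ has dimension one. This is the deformation found by direct calculation at the end of Section 2 of \cite{J}.
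\end{example}

\section{The Optimal Bound}

Let $\Gamma$ be the weighted dual graph of $F$, with an arrow labelled $i$ at $v(i)$ for each $i\in T$. A \emph{curve of type $\Gamma$} is a curve with branches labelled by $T$ and with this graph. Let $w_i(v)>0$ be the coefficient of $F_v$ in the total transform of $C_i$. It depends only on $\Gamma$. The total transform has intersection number zero with every exceptional cycle $W=\sum n_vF_v$, so
\begin{equation}\label{coef}
n_{v(i)}=-\sum_{v\in V}w_i(v)\,(W\cdot F_v).
\end{equation}

\begin{defn}
Let $\Delta\subset V$. For $v\in\Delta$, let $d_\Delta(v)$ be the number of arrows at $v$ plus the number of neighbours of $v$ outside $\Delta$. A connected component $U$ of the subgraph spanned by $V\setminus\Delta$ is \emph{closed} if none of its vertices carries an arrow. Put
\[
\kappa_i(\Delta)=\sum_{v\in\Delta}\bigl(d_\Delta(v)-2\bigr)w_i(v)-\sum_{U\ \mathrm{closed}}\ \min_{v\in U}w_i(v),
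\qquad
\kappa_i=\max_{\Delta\subset V}\kappa_i(\Delta).
\]
\end{defn}

Note that $\kappa_i\ge\kappa_i(\emptyset)=0$.

\begin{Theorem}\label{main}
Fix $\Gamma$ and a decoration $l$. The following are equivalent.
\begin{enumerate}
\item $l_i>\kappa_i$ for all $i\in T$.
\item For every curve $C$ of type $\Gamma$, the map $\ES_C\to\ES_{X(C,l)}$ is an isomorphism of functors.
\item For every curve $C$ of type $\Gamma$, we have $\es(X(C,l))=\es(C)$.
\end{enumerate}
\end{Theorem}

We first bound the poles of logarithmic forms, and then show that the bound is attained.

\begin{Proposition}\label{upper}
Let $C$ be of type $\Gamma$, let $\xi\in\ES_C(A)$ and $\eta\in\Omega(\xi,N)$, and let $t$ be an equation of $F_A$ at $P_i$. Then $t^{\kappa_i}\eta$ is a section of $\Omega^1_{Y_A}(\log D_A)\otimes N$ near $P_i$. In particular, for every decoration, $\eta$ has a pole of order at most $\kappa_i+1$ along $L_i$.
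\end{Proposition}

\begin{proof}
We work on $Y_A$ and drop the index $A$ from divisors. Suppose $\eta\ne0$. Let $n_v$ be the least integer such that $\eta$ is a section of $\Omega^1(\log D)(n_vF_v)\otimes N$ at the generic point of $F_v$, and put $W=\sum n_vF_v$. Then $\eta$ is a global section of $\Omega^1(\log D)(W)\otimes N$, and its restriction to each $F_v\cong\PP^1_A$ is nonzero. We use the residue sequence
\[
0\lra\Omega^1_{F_v}(\log(D-F_v))\lra\Omega^1(\log D)|_{F_v}\lra\ko_{F_v}\lra0,
\]
and the fact that $\ko_{\PP^1_A}(k)\otimes N$ has no nonzero section for $k<0$. Let $\rho_v\in H^0(F_v,\ko(W)\otimes N)$ be the residue of $\eta$ along $F_v$, and put $\Delta=\{v:\rho_v=0\}$. Then
\begin{equation}\label{in1}
W\cdot F_v\ge0\qquad\text{for }v\notin\Delta.
\end{equation}

For $v\in\Delta$, the restriction of $\eta$ is a nonzero section of $\Omega^1_{F_v}(\log(D-F_v))(W)\otimes N$. Its residue at a point $F_v\cap F_u$ is the value of $\rho_u$ there. So it has no pole at this point if $u\in\Delta$. Hence
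\begin{equation}\label{in2}
W\cdot F_v\ge2-d_\Delta(v)\qquad\text{for }v\in\Delta.
\end{equation}

We claim that every closed component $U$ has a vertex at which (\ref{in1}) is strict. This is a form of the index theorem of Camacho and Sad \cite{CS}. Suppose that $W\cdot F_v=0$ for all $v\in U$. The curve $F_U=\bigcup_{v\in U}F_v$ is a deformation of a tree of rational curves, so $H^1(\ko_{F_U})=0$ and $\ko(W)$ is trivial on $F_U$. Fix a trivialization. Then the $\rho_v$ with $v\in U$ are nonzero elements of $N$.

Let $e_u>0$ be the order of $f_A$ along $F_u$. For $v\in U$, the restriction of $\eta-(\rho_v/e_v)\,df_A/f_A$ to $F_v$ is a logarithmic form on $F_v$. As $v$ carries no arrow, its poles are at the points $F_v\cap F_u$, with residues $\rho_u-\rho_ve_u/e_v$. These residues add up to zero, and the $e_u$ of the neighbours add up to $-e_vF_v^2$. All neighbours outside $U$ lie in $\Delta$. Therefore
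\[
\sum_{u\in U}(F_u\cdot F_v)\,\rho_u=0\qquad\text{for all }v\in U.
\]
The intersection matrix of $U$ is invertible, so all these $\rho_u$ vanish. This contradiction proves the claim.

Substituting (\ref{in1}), (\ref{in2}) and the claim in (\ref{coef}) gives $n_{v(i)}\le\kappa_i(\Delta)\le\kappa_i$. The last assertion follows from (\ref{chart}).
\end{proof}

\begin{Proposition}\label{lower}
For each $i\in T$ there are a curve $C$ of type $\Gamma$ and a form $\eta\in\Omega^1(\log C)$ which, for every decoration, has a pole of order exactly $\kappa_i+1$ along $L_i$.
\end{Proposition}

\begin{proof}
Choose $\Delta$ with $\kappa_i(\Delta)=\kappa_i$. In each closed component $U$ choose a vertex $v_U$ at which $w_i$ is minimal. We build a foliated surface from two kinds of pieces.

For a component $U$ of $V\setminus\Delta$, take a neighbourhood of $F_U=\bigcup_{v\in U}F_v$ in the resolution of any curve of type $\Gamma$. If $U$ is not closed, let $B_U$ be the sum of the $\bar C_j$ meeting $F_U$. If $U$ is closed, let $B_U$ be an auxiliary disc, transversal to $F_{v_U}$ at a general point. The inverse of the intersection matrix of $U$ has negative entries. So there are positive integers $k$ and $r_v$ such that $kB_U+\sum_{v\in U}r_vF_v$ has degree zero on all components of $F_U$. Since $F_U$ contracts to a rational singularity or a smooth point, this is the divisor of a function $h_U$; see \cite{Ar}. We foliate the piece by $dh_U/h_U=0$.

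For $v\in\Delta$, take a neighbourhood of the zero section $F_v$ in the line bundle of degree $F_v^2$ on $\PP^1$, foliated by the fibres. For each arrow $j$ at $v$ choose a different fibre as $\bar C_j$.

We plumb the pieces according to the remaining edges of $\Gamma$, at distinct points away from the $\bar C_j$. At such a point of $F_v$, with $v\in\Delta$, let $t$ be a fibre coordinate and $b$ a base coordinate centred there. If the edge leads to $u\in U$, choose coordinates $(t,b)$ at the corresponding point of $F_u$ such that $h_U=b^{r_u}$, and identify equal coordinates. If it leads to $u\in\Delta$, with fibre and base coordinates $(t',b')$, glue by $b'=b$ and $t'=b-t$. In both cases the two curves meet transversally, and both foliations are given by $db=0$.

We obtain a foliated surface $Y$ with a normal crossing divisor $D=F+\sum\bar C_j$ of graph $\Gamma$. The auxiliary discs are not part of $D$. Blowing down $F$ gives a smooth germ containing a curve $C$ of type $\Gamma$.

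Let $\kn\subset\Omega^1_Y(\log D)$ be the sheaf of forms which vanish on the leaves. It is invertible, with the following local generators. Along $F_U$ it is generated by $dh_U/h_U$, except on an auxiliary disc $\{z=0\}$, where it is generated by $z\,dh_U/h_U$. Along $F_v$ with $v\in\Delta$, it is generated by $db/b$ at the points counted by $d_\Delta(v)$, and by $db$ at all other points. (At the intersection of two curves of $\Delta$ we have $db=t\,\frac{dt}{t}+t'\,\frac{dt'}{t'}$, with coprime coefficients.) Hence
\[
\deg\kn|_{F_v}=\begin{cases}d_\Delta(v)-2&\text{if }v\in\Delta,\\ -1&\text{if $v=v_U$ for a closed $U$},\\ 0&\text{otherwise.}\end{cases}
\]
Line bundles on the germ $(Y,F)$ are determined by their degrees, and the intersection form is unimodular. So $\kn\cong\ko(-W)$ for a cycle $W=\sum n_vF_v$, and $n_{v(i)}=\kappa_i$ by (\ref{coef}). The inclusion of $\kn$ is a section of $\Omega^1_Y(\log D)(W)$, and thus a form $\eta\in\Omega^1(\log C)$. In suitable coordinates at $P_i$,
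\[
\eta=(\text{unit})\cdot t^{-\kappa_i}\Bigl(r\frac{dt}{t}+k\frac{dz}{z}\Bigr),\qquad r\ge0,\quad k>0,
\]
where $r=0$ if $v(i)\in\Delta$. As $r+a_ik\ne0$, formula (\ref{chart}) shows that the pole along $L_i$ has order $\kappa_i+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{upper} and Theorem \ref{single}, the first statement implies the second. The second clearly implies the third. If $l_i\le\kappa_i$ for some $i$, the form of Proposition \ref{lower} is not in $\Omega^1(\log C)_l$. So the third statement fails by Theorem \ref{single}.
\end{proof}

Let $c_i$ be the conductor number of $C$ on the branch $C_i$. This is the order of the pole of $dx/f_y=-dy/f_x$ on the normalization of $C_i$.

\begin{Proposition}\label{cond}
We have $\kappa_i\le c_i-1$, with equality if there is a quasi-homogeneous curve of type $\Gamma$. In particular, $\Phi$ is an isomorphism for every decoration with $l_i\ge c_i$ for all $i$.
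\end{Proposition}

\begin{proof}
At $L_i\cap\tilde C_i$, the form $dx\wedge dy/f$ is a unit times $t^{-c_i}dt\wedge dz'/z'$. Vector fields tangent to $C$ lift to $Z$, so every logarithmic one-form has a pole of order at most $c_i$ along $L_i$. Proposition \ref{lower} gives $\kappa_i+1\le c_i$. An Euler field $\theta$ has a simple zero on $\tilde C_i$. So the residue of $\iota_\theta(dx\wedge dy)/f$ on this branch has a pole of order $c_i-1$, and Proposition \ref{upper} gives $c_i-1\le\kappa_i$.
\end{proof}

\section{Recovering the Curve from the Sandwiched Singularity}

Let $C$ and $C'$ be of type $\Gamma$. The exceptional curves of $X(C,l)$ and $X(C',l)$ are then labelled by the vertices of one graph $\Gamma(l)$. An isomorphism of surface singularities with graph $\Gamma(l)$ is \emph{marked} if it respects these labels. An isomorphism $C\to C'$ is \emph{marked} if it takes each $C_i$ to $C'_i$. A marked isomorphism of curves induces one of the sandwiched singularities.

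\begin{Theorem}\label{bij}
The assignment $C\mapsto X(C,l)$ is a bijection from marked isomorphism classes of curves of type $\Gamma$ to marked isomorphism classes of normal surface singularities with graph $\Gamma(l)$ if and only if $l_i>\kappa_i$ for all $i$. If some $l_i\le\kappa_i$, there are curves $C$ and $C'$ of type $\Gamma$ which are not isomorphic, even without marking, although $X(C,l)\cong X(C',l)$.
\end{Theorem}

This will follow from a statement about individual curves.

\begin{Proposition}\label{torelli}
Let $C$ and $C'$ be of type $\Gamma$.
\begin{enumerate}
\item Suppose that $\es(X(C,l))=\es(C)$ and $\es(X(C',l))=\es(C')$. If there is a marked isomorphism $X(C,l)\cong X(C',l)$, then there is a marked isomorphism $C\cong C'$.
\item Suppose that $\es(X(C,l))<\es(C)$. Then there is an equisingular family $C_s$ with $C_0=C$, such that all $X(C_s,l)$ are marked isomorphic, and $C_s\not\cong C$ for some arbitrarily small $s$.
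\end{enumerate}
\end{Proposition}

We use the standard construction of attaching $(-1)$--curves to a resolution; compare \cite{Sp}. Let $(\tilde X,E)$ be the resolution of a singularity $X$ with graph $\Gamma(l)$. A \emph{gluing datum} $\psi$ consists of distinct smooth points $Q_i\in G_i$ of $E$, and isomorphisms of germs
\[
\psi_i:(\C^2_{p,q},0)\lra(\tilde X,Q_i)\qquad\text{with}\qquad\psi_i^{-1}(E)=\{p=0\}.
\]
Let $B$ be the germ of the blown up $(t,z)$--plane along its exceptional curve, with the chart $t=pq$, $z=q$. Plumb one copy of $B$ to $\tilde X$ by each $\psi_i$, and let $\tilde C_i$ be the strict transform of $\{z=0\}$ in this copy. The resulting surface $Z_\psi$ has the graph of $Z$. So it blows down to a smooth germ containing a curve $C_\psi$ of type $\Gamma$, and $X(C_\psi,l)=X$.

Every curve $C'$ with a marked isomorphism $X(C',l)\cong X$ is of the form $C_\psi$. Indeed, $L_i$ arises by blowing up a transversal intersection of $G_i$ with the strict transform of $C'_i$.

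If $\psi$ depends holomorphically on a parameter $s$, then locally in $s$ the blowing down can be done in the family \cite{FN}. This gives an equisingular family $C_s$, singular at the origin, whose branches have equations $f_{i,s}$ holomorphic in $s$. By construction the induced deformation of $(\tilde X,E)$ is trivial.

\begin{proof}[Proof of Proposition \ref{torelli}]
For the first part, write $C=C_\psi$ and $C'=C_{\psi'}$ with gluing data on the same $\tilde X$. A neighbourhood of $G_i$ is isomorphic to a neighbourhood of the zero section in its normal bundle \cite{Gr}. Removing a fibre which contains none of the points $Q_j$, $Q'_j$, we get a chart with values in $\C^2$, in which $G_i$ is the second axis. We use the same chart when $G_i=G_j$. In this chart $\psi_i=(p\alpha,\beta)$ with $\alpha(0)\ne0$ and $\partial_q\beta(0)\ne0$, and similarly for $\psi_i'$. Put
\[
\psi_s=(1-s)\psi+s\psi'.
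\]
This is a gluing datum provided that finitely many affine functions of $s$ do not vanish. So it is one on a set $S\subset\C$ which has finite complement and contains $0$ and $1$. We get a family $C_s$, $s\in S$, joining $C$ to $C'$.

Let $S(C)$ be the set of $s$ for which $C_s$ is marked isomorphic to $C$. Take $k$ large. Let $O$ be the orbit of $(j^kf_{i,0})_{i\in T}$ under the algebraic group of $k$--jets of coordinate changes and of multiplications of the equations by units. By finite determinacy, $s\in S(C)$ if and only if $(j^kf_{i,s})_i\in O$. The orbit is smooth and Zariski locally closed. Therefore each point of $S$ has a punctured neighbourhood which is either contained in $S(C)$ or disjoint from it. As $S$ is connected, the same alternative holds at all points.

Let $\xi_n\in\ES_C(\C[s]/(s^{n+1}))$ be the deformation defined by the family at $s=0$. We show by induction that it is trivial. If $\xi_{n-1}$ is trivial, then $\xi_n$ differs from the trivial deformation by $s^nh$ with $h\in H^1(Z,\kt)$. Now $\Phi(\xi_n)$ is trivial, and the stabilizer (\ref{stab}) of a trivial deformation of $\tilde X$ is zero. So $\vfi(h)=0$, and $h=0$ by hypothesis.

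It follows that the arc $(j^kf_{i,s})_i$ is tangent to $O$ to infinite order at $s=0$, so it lies in $O$ for small $s$. Hence $S(C)$ is the complement of a discrete subset of $S$. The same holds for $S(C')$, by the argument at $s=1$. The two sets meet, which proves the first part.

For the second part, let $0\ne h\in\ker\vfi$, and put $\kt'=\Theta_Z(-\log(E+\tilde C))$. Since $\kt'/\kt=\bigoplus\ko_{L_i}(-1)$, the sheaves $\kt$ and $\kt'$ have the same cohomology, both on $Z$ and on each copy of $B$. On $B$ the sheaf $\kt$ is free, so $H^1(B,\kt')=0$. The Mayer--Vietoris sequence of the compact sets $E$ and $L$, for the analytic sheaf $\kt'$, therefore gives an exact sequence
\[
\bigoplus_{i\in T}\kt'_{Q_i}\lra H^1(Z,\kt)\stackrel{\vfi}{\lra}H^1(\tilde X,\ks).
\]
So $h$ is the image of germs $\theta_i$ of vector fields at the $Q_i$, tangent to $E$. Write $C=C_\psi$. The gluing data $\exp(s\theta_i)\circ\psi_i$ give a family $C_s=\{f_s=0\}$ with Kodaira--Spencer class $\pm h$. If $C_s\cong C$ for all small $s$, then $j^kf_s$ stays in the contact orbit of $j^kf$. For large $k$ this gives $\partial_sf_s|_{s=0}\in(f,f_x,f_y)$. Then $h=0$ by Theorem \ref{known}, a contradiction.
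\end{proof}

\begin{proof}[Proof of Theorem \ref{bij}]
The assignment is surjective because gluing data exist. The rest follows from Theorem \ref{main} and Proposition \ref{torelli}.
\end{proof}

We now drop the marking and allow different topological types. Let $m_i$ be the multiplicity of $C_i$. We call $l$ \emph{long} if $l_i>M_i+m_i$ for every singular branch and $l_i>2M_i$ for every smooth branch.

\begin{Theorem}\label{unmarked}
Let $(C,l)$ and $(C',l')$ have long decorations, with $l_i>\kappa_i$ and $l'_j>\kappa'_j$ for all branches. If $X(C,l)\cong X(C',l')$, there is an isomorphism $C\cong C'$ taking $l$ to $l'$.
\end{Theorem}

\begin{proof}
By Theorem \ref{bij} it suffices to show that, after relabelling the branches, the types and decorations agree and the isomorphism is marked.

We first compute the fundamental cycle of $X(C,l)$. Let $o\in V$ be the curve of the first blowing up, and $\mu(v)$ the order of a general linear form along $F_v$. So $\mu(o)=1$ and $\mu(v(i))=m_i$. The cycle $\sum\mu(v)F_v$ is the least nonzero anti-nef cycle on $Y$. Let $H$ be the cycle on $E$ with coefficient $\mu(v)$ at $v\in V$, and coefficient $\min(m_i,a_i-k)$ at $E_{i,k}$. Since $a_i>m_i$, it has intersection number $-1$ with $F_o$ and with each $R_i:=E_{i,a_i-m_i}$, and $0$ with all other curves. Hence the fundamental cycle $H_0$ satisfies $H_0\le H$.

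Let $y_k$ be the coefficient of $H_0$ at $E_{i,k}$, with $y_{a_i}=0$. This is a concave sequence of integers, and $y_0\le m_i<a_i$. If $y_1<y_0$, we would get $y_{a_i}\le y_0-a_i<0$. So $y_1\ge y_0$ for every $i$, and the image of $H_0$ on $Y$ is anti-nef. Thus $H_0$ and $H$ agree on $V$. If $y_k<y_0=m_i$, then by concavity all later differences are at most $-1$, so $y_k\ge a_i-k$. This proves $H_0=H$. In particular $-H^2=1+\sum m_i\ge3$.

Identify the graphs of $X(C,l)$ and $X(C',l')$ by the isomorphism. By the above, the set consisting of $o$ and the $R_i$ equals the set consisting of $o'$ and the $R'_j$.

Suppose that $o\ne o'$. Then $o'=R_i$ and $o=R'_j$ for some $i$ and $j$. Comparing coefficients of $H$ gives $m_i=m'_j=1$, so $o'=G_i$ and $o=G'_j$. The path from $o$ to $o'$ begins with the $a'_j$ curves $E'_{j,a'_j-1},\dots,E'_{j,0}$, all of coefficient one, and ends with $E_{i,0},\dots,E_{i,a_i-1}$. If $E_{i,0}=E'_{j,k}$ for some $k\ge1$, the whole graph would be a chain of $(-2)$--curves, contradicting $-H^2\ge3$. So these $a'_j$ curves lie on the path from $o$ to $v(i)$ in $\Gamma$. This path consists of the $M_i$ curves obtained by blowing up points of the smooth branch $C_i$, and of curves obtained by blowing up double points of the exceptional divisor. The latter have $\mu\ge2$. Hence $a'_j\le M_i<a_i$. By symmetry $a_i<a'_j$, which is absurd.

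Thus $o=o'$, and after relabelling $R_i=R'_i$ for all $i$. The curve $G_i$ is the only end of the tree whose path to $o$ contains $R_i$, so $G_i=G'_i$. The identification therefore extends to the graphs of $\tilde D$ and $\tilde D'$, and these determine $\Gamma$ and $l$.
\end{proof}

\begin{remark}
The condition on smooth branches cannot be weakened to $l_i\ge2M_i$. Let $C_\lambda$ be given by $y(y-x^2)(y-\lambda x^2)=0$, and take $l=(4,5,6)$. Here $M_i=2$ and $\kappa_i=3$. The singularity $X(C_\lambda,l)$ is weighted homogeneous. Its central curve carries chains of $1,1,2,3$ curves of self-intersection $-2$ at the points $\infty,0,1,\lambda$. Such a singularity is determined by its graph and the position of these points \cite{Pi}. Exchanging $0$ and $\infty$ gives $X(C_\lambda,l)\cong X(C_{1/\lambda},l)$. But for $\lambda\ne-1$ the decorated curves are not isomorphic. We do not claim that the condition $l_i>M_i+m_i$ on singular branches is optimal.
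\end{remark}

\section{Computation of the Bound}

Let $d(v)$ be the valency of $v$ in $\Gamma$, arrows included. We call $v$ a \emph{node} if $d(v)\ge3$. Regard $\Gamma$, with its arrows, as a topological tree. The definition of $\kappa_i(\Delta)$ can be rewritten as
\begin{equation}\label{nodes}
\kappa_i(\Delta)=\sum_{v\in\Delta}(d(v)-2)\,w_i(v)-\sum_R\gamma(R).
\end{equation}
Here $R$ runs through the components of the complement of the finite set $\Delta$ which contain no arrow. If $R$ contains vertices, $\gamma(R)$ is the minimum of $w_i$ on them. If $R$ is an open edge from $u$ to $v$, then $\gamma(R)=w_i(u)+w_i(v)$.

\begin{Lemma}\label{onlynodes}
The maximum defining $\kappa_i$ is attained on a set of nodes.
\end{Lemma}

\begin{proof}
Remove from $\Delta$ a vertex $v$ with $d(v)\le2$. The first sum in (\ref{nodes}) does not decrease. The components $R$ adjacent to $v$ merge into one component $R'$. If $R'$ has no arrow, then none of these $R$ has one, and $\gamma(R')\le\gamma(R)$ for each. So the second sum does not increase.
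\end{proof}

Now let $C$ be irreducible, and let $\tau$ be a parameter on its normalization. Let $\bar\beta_0<\dots<\bar\beta_g$ be the minimal generators of its semigroup, and put $e_k=\gcd(\bar\beta_0,\dots,\bar\beta_k)$ and $n_k=e_{k-1}/e_k$. Let $\Lambda$ be the set of the numbers $\ord_\tau(\omega/d\tau)+1$, where $\omega$ runs through the nonzero pull-backs of holomorphic one-forms on $(\C^2,0)$. Pol \cite{Po} proved that an integer $-n$ is the order of the residue of an element of $\Omega^1(\log C)$ if and only if $n\notin\Lambda$.

\begin{Theorem}\label{branch}
Let $C$ be irreducible. For every decoration $l$,
\[
\es(X(C,l))=\es(C)-\#\{n\ge l:n\notin\Lambda\}.
\]
So $\Phi$ is bijective on tangent spaces if and only if $l$ is at least the conductor of $\Lambda$. Moreover
\[
\kappa=(n_g-1)\bar\beta_g-\bar\beta_0 .
\]
\end{Theorem}

\begin{proof}
Choose a parametrization $x=\tau^m$, $y=y(\tau)$, where $m$ is the multiplicity, and take $f=\prod_{\zeta^m=1}(y-y(\zeta\tau))$. Let $\eta\in\Omega^1(\log C)$ have residue $\rho(\tau)$. Subtracting a holomorphic form changes neither $\rho$ nor the class of $\eta$ modulo $\Omega^1(\log C)_l$. So by Weierstrass division we may assume that the coefficients of $f\eta$ have degree less than $m$ in $y$. Partial fractions in $y$ then give
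\[
\eta=\sum_{\zeta^m=1}\rho(\zeta\tau)\,d\log\bigl(y-y(\zeta\tau)\bigr).
\]

At the point $P=\bar C\cap F$, the function $x$ is a unit times the $m$--th power of an equation of $F$. So $\tau=x^{1/m}$ extends from $\bar C$ to a local equation of $F$. Consider the factors of $f$ at $P$. We have $y-y(\tau)=\tau^\beta z$, with $z$ an equation of $\bar C$. For $\zeta\ne1$, the factor $y-y(\zeta\tau)$ is a unit times $\tau^{b(\zeta)}$. Restricting to $\bar C$ shows that $b(\zeta)=\ord(y(\tau)-y(\zeta\tau))$, and it follows that $b(\zeta)\le\beta$. Put $b(1)=\beta+l-M>\beta$.

Suppose that $\rho=\tau^{-n}+\cdots$. By (\ref{chart}), the form $\tau^n\eta$ is logarithmic along $L$, with residue
\[
\sum_\zeta\zeta^{-n}b(\zeta)=\sum_{k=1}^{b(1)}\ \sum_{b(\zeta)\ge k}\zeta^{-n}.
\]
Each inner sum is the sum of a character over a subgroup, so it is nonnegative. The last one equals $1$. Thus the residue is not zero, and $\eta\in\Omega^1(\log C)_l$ if and only if $n<l$. The dimension of $\Omega^1(\log C)/\Omega^1(\log C)_l$ is therefore the number of $n\ge l$ for which $-n$ is the order of a residue. The first formula now follows from Pol's theorem and Theorem \ref{single}.

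For the second we use the known shape of $\Gamma$; see \cite{Wa}, Chapter 8. There are $g$ nodes $v_1,\dots,v_g$, all of valency three, and $w(v_k)=n_k\bar\beta_k$. The minimum of $w$ on the side chain at $v_k$ is $\bar\beta_k$. Its minimum on $\Gamma$ is $w(o)=\bar\beta_0$. Beyond $v_k$, in the direction of the arrow, we have $w\ge w(v_k)$. For $\Delta=\{v_{k_1},\dots,v_{k_s}\}$ with $k_1<\dots<k_s$, formula (\ref{nodes}) gives
\[
\kappa(\Delta)\le\sum_{j\le s}(n_{k_j}-1)\bar\beta_{k_j}-\bar\beta_0-\sum_{j<s}n_{k_j}\bar\beta_{k_j}
\le(n_{k_s}-1)\bar\beta_{k_s}-\bar\beta_0,
\]
with equality for $s=1$. The right hand side is positive, and it increases with $k_s$ because $\bar\beta_{k+1}>n_k\bar\beta_k$. Lemma \ref{onlynodes} finishes the proof.
\end{proof}

\begin{example}
The curve $(y^4+x^5)^2+x^{11}=0$, studied in \cite{J}, has two branches with semigroup $\langle4,5\rangle$ and intersection number $22$. So $M_i=10$ and $c_i=34$. There are two nodes $v_1$, $v_2$ of valency three, with $w_i=20$ and $22$, and between them one vertex with $w_i=21$. The two chains at $v_1$ have minima $4$ and $5$. We find
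\[
\kappa_i(\{v_1\})=11,\qquad\kappa_i(\{v_2\})=18,\qquad\kappa_i(\{v_1,v_2\})=12.
\]
The functors are therefore isomorphic for all curves of this type exactly when $l_1,l_2\ge19$.
\end{example}

\begin{example}\label{six}
We show that $\Phi$ can be bijective on tangent spaces without being an isomorphism. Consider the ordinary six-fold points
\[
f=x^6-y^6+h,\qquad h=x^4y^3+ux^3y^4,
\]
with a parameter $u$. Let $C_1$ be the branch tangent to $x=y$, and let $l=(3,4,4,4,4,4)$. Put $e=x\partial_x+y\partial_y$ and $\fm=(x,y)$.

If $\theta(f)=6gf$, then $(\theta-ge)(f)=-gh$. The monomials $x^5$, $y^5$ have no syzygy with coefficients of degree less than five. Comparing terms of degree at most eight, we get $g(0)=0$ and $\theta-ge\in\fm^3\Theta$, and the linear part $g_1$ of $g$ satisfies $g_1h\in(x^5,y^5)$. Hence
\[
\theta\equiv\alpha\,(x-uy)\,e\mod\fm^3\Theta
\]
for a constant $\alpha$. Conversely, $(x-uy)h=x^5y^3-u^2x^3y^5$ lies in $\fm^3(f_x,f_y)$, because $\fm^9=\fm^4(f_x,f_y)$ by Nakayama's lemma. So $\alpha=1$ occurs, and it also occurs over $\C[\eps]$ for $u=1+\eps$.

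Let $\eta=\iota_\theta(dx\wedge dy)/f$. In the chart $x=t$, $y=tb$, the form $t^3\eta$ is a section of $\Omega^1_Y(\log D)$. Its restriction to $F$ is
\[
\alpha\,\frac{1-ub}{1-b^6}\,db.
\]
So $\eta$ has a pole of order at most $4$ along each $L_i$. By (\ref{chart}) with $a_1=2$, the residue of $t^3\eta$ along $L_1$ is $\alpha(u-1)/3$. The pole along $L_1$ therefore has order at most $3$ if and only if $\alpha(u-1)=0$.

Now apply Theorem \ref{single} to the curve with $u=1$. The map $\Phi$ is bijective on tangent spaces. The deformation $u=1+\eps$ shows that it is not an isomorphism of functors.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH} M.~O.~R. de Abreu and M.~E. Hernandes, \emph{On the analytic invariants and semiroots of plane branches}, arXiv:2104.11352.

\bibitem{Ar} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966), 129--136.

\bibitem{BMT} J. Brian\c con, Ph. Maisonobe and T. Torrelli, \emph{Matrice magique associ\'ee \`a un germe de courbe plane et division par l'id\'eal jacobien}, Ann. Inst. Fourier 57 (2007), 919--953.

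\bibitem{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982), 579--595.

\bibitem{FN} A. Fujiki and S. Nakano, \emph{Supplement to ``On the inverse of monoidal transformation''}, Publ. RIMS 7 (1971/72), 637--644.

\bibitem{Ge} Y. Genzmer, \emph{The Saito vector field of a germ of complex plane curve}, arXiv:2403.06587.

\bibitem{GH} Y. Genzmer and M.~E. Hernandes, \emph{On the Saito number of plane curves}, arXiv:2406.13729.

\bibitem{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.

\bibitem{G1} T.~S. Gustavsen, \emph{Topics in deformation and moduli theory for singularities on curves and surfaces}, thesis, Oslo, 1999.

\bibitem{G2} T.~S. Gustavsen, \emph{Equisingular deformations of sandwiched singularities}, Compositio Math. 138 (2003).

\bibitem{J} T. de Jong, \emph{Equisingular deformations of plane curve and of sandwiched singularities}, arXiv:math/0011097.

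\bibitem{JS} T. de Jong and D. van Straten, \emph{Deformation theory of sandwiched singularities}, Duke Math. J. 95 (1998), 451--522.

\bibitem{Ka} Y. Kawamata, \emph{An equisingular deformation theory via embedded resolution of singularities}, Publ. RIMS 16 (1980), 233--244.

\bibitem{LN} A. Lins Neto, \emph{Construction of singular holomorphic vector fields and foliations in dimension two}, J. Differential Geom. 26 (1987), 1--31.

\bibitem{Mo} K. M\"ohring, \emph{On sandwiched singularities}, thesis, Mainz, 2004.

\bibitem{Pi} H. Pinkham, \emph{Normal surface singularities with $\C^*$ action}, Math. Ann. 227 (1977), 183--193.

\bibitem{Po} D. Pol, \emph{On the values of logarithmic residues along curves}, Ann. Inst. Fourier 68 (2018), 725--766.

\bibitem{Sa} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

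\bibitem{Sp} M. Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. 131 (1990), 411--491.

\bibitem{W1} J. Wahl, \emph{Equisingular deformations of plane algebroid curves}, Trans. Amer. Math. Soc. 193 (1974), 143--170.

\bibitem{W2} J. Wahl, \emph{Equisingular deformations of normal surface singularities, I}, Ann. of Math. 104 (1976), 325--356.

\bibitem{Wa} C.~T.~C. Wall, \emph{Singular points of plane curves}, Cambridge University Press, 2004.

\bibitem{Z} O. Zariski, \emph{Studies in equisingularity I}, Amer. J. Math. 87 (1965), 507--536.

\end{thebibliography}
\end{document}
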